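\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{\textrm{\textbf{Theorem}}}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Whitney's density theorem for kernels]{Whitney's density theorem for kernels of all orders and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of Whitney says that every totally non-negative matrix is a limit of totally positive ones. Belton--Guillot--Khare--Putinar extended it to bounded kernels, for positivity of finite order and at points of continuity. We settle the density problem for arbitrary kernels. First, approximation at the points of continuity holds for every order, including infinite order, with no boundedness assumption and for every sign pattern. Next, we characterize the kernels that are limits at \emph{every} point of a sequence of totally positive kernels. The condition is independent of the order and is one of Baire class. It can fail for a Borel kernel, although approximation almost everywhere is always possible. Finally, for symmetric kernels of order at least three, approximation at every point needs no hypothesis at all.
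\end{abstract}

\subjclass[2020]{15B48, 26A21, 41A30, 47B34}
\keywords{Totally positive kernels, sign regular kernels, Whitney's density theorem, Baire class one}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X,Y\subseteq\R$ be non-empty and let $p\in\{1,2,\ldots\}\cup\{\infty\}$. A \textit{minor of size $k$} of a kernel $K:X\times Y\to\R$ is a determinant $\det(K(x_i,y_j))_{i,j=1}^k$ with $x_1<\cdots<x_k$ and $y_1<\cdots<y_k$. The kernel is \textit{totally non-negative of order $p$} (TN$_p$) if its minors of size at most $p$ are non-negative, and \textit{totally positive of order $p$} (TP$_p$) if they are positive. We drop the subscript when $p=\infty$. More generally, given signs $\epsilon_k\in\{\pm1\}$, we call $K$ \textit{sign regular} (SR$_p(\epsilon)$) if $\epsilon_k$ times each minor of size $k\leq p$ is non-negative, and \textit{strictly sign regular} (SSR$_p(\epsilon)$) if these products are positive. A \textit{line} of a kernel is one of its rows or columns.

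In 1952, Whitney \cite{W52} proved that TP$_p$ matrices are dense in TN$_p$ matrices. The corresponding fact for sign regular matrices is in the book of Gantmacher--Krein \cite{GK}. These results are a standard way of passing between strict and non-strict statements in the subject; see \cite{K68}. For infinite domains, the strongest general result known to us is due to Belton--Guillot--Khare--Putinar \cite[Theorem~1.2]{BGKP}: if $p$ is \textit{finite} and $K$ is a \textit{bounded} TN$_p$ kernel, then a sequence of TP$_p$ kernels converges to $K$ locally uniformly at its points of continuity in the interior of $X\times Y$, and symmetry can be retained. This leaves out total positivity itself, that is, $p=\infty$. The density of TP kernels in TN kernels was subsequently listed as one of the main topics of the 2023 AIM workshop on total positivity \cite{AIM}. More recently, Salazar \cite{S26} treated Toeplitz kernels on $\mathbb{Z}\times\mathbb{Z}$, showing that totally positive P\'olya frequency sequences are dense among all P\'olya frequency sequences in the product topology.

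For general kernels there are two questions: (i)~Is every TN kernel a limit of TP kernels, at least at its points of continuity? (ii)~When does a sequence of TP kernels converge to it at every point? We answer both. The first has a positive answer, for all sign patterns.

\begin{utheorem}\label{A}
Let $1\leq p\leq\infty$, let $K$ be an SR$_p(\epsilon)$ kernel on $X\times Y$, and let $Z\subseteq X\times Y$ be countable. There is a sequence of real analytic SSR$_p(\epsilon)$ kernels on $\R\times\R$ that converges to $K$ at every point of $Z$, and uniformly on every compact set of points of continuity of $K$. If $K$ is symmetric and TN$_p$, then these kernels can be chosen symmetric.
\end{utheorem}

In particular, TP kernels are dense in TN kernels for the product topology. This does not answer the second question, because that topology is not metrizable when the domain is uncountable. To state the answer, say that a function on a product $E\times F\subseteq\R^2$ is \textit{tame} if, after deleting countably many lines, it is of Baire class one (a pointwise limit of a sequence of continuous functions). For $x_0\in X$ and $y_0\in Y$, define the \textit{quotient}
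\[
K_{x_0,y_0}(x,y):=\frac{K(x,y)}{K(x,y_0)\,K(x_0,y)}\qquad\text{on }\{x:K(x,y_0)\neq0\}\times\{y:K(x_0,y)\neq0\}.
\]

\begin{utheorem}\label{B}
Let $2\leq p\leq\infty$ and let $K$ be a TN$_p$ kernel on $X\times Y$. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is the pointwise limit of a sequence of TP$_p$ kernels on $X\times Y$.
\item[(ii)] $K$ is the pointwise limit of a sequence of TP$_2$ kernels on $X\times Y$.
\item[(iii)] Every quotient $K_{x_0,y_0}$ is tame.
\end{itemize}
These conditions hold if $K$ is of Baire class one or has no zeros. They fail for some Borel TN kernel on $\R\times\R$ with values in $\{0,1\}$. In all cases, some sequence of TP$_p$ kernels converges to $K$ outside the graphs of two non-decreasing functions defined on subsets of $X$, and hence almost everywhere.
\end{utheorem}

Thus the unrestricted sequential form of Whitney's theorem is false for kernels, and the whole obstruction is visible in the $2\times2$ minors. It disappears for symmetric kernels.

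\begin{utheorem}\label{C}
Let $3\leq p\leq\infty$. Every symmetric TN$_p$ kernel on $X\times X$ is the pointwise limit of a sequence of symmetric TP$_p$ kernels. This is false for $p=2$.
\end{utheorem}

We prove Theorem~\ref{A} in Section~\ref{S2}, Theorem~\ref{B} in Sections~\ref{S3} and~\ref{S4}, and Theorem~\ref{C} in Section~\ref{S5}.

\begin{rem}
Working with subsets of $\R$ loses nothing. As observed in \cite{BGKP}, if two totally ordered sets with at least two elements each carry a TP$_2$ kernel $L$, then both embed in $\R$, through maps such as $x\mapsto L(x,y_2)/L(x,y_1)$. Note also that the approximants in Theorems~\ref{B} and~\ref{C} cannot in general be continuous, since a line of a TN kernel can be multiplied by any positive number.
\end{rem}

\section{Approximation at the points of continuity}\label{S2}

As in \cite{BGKP}, we sample the kernel and smooth the resulting matrix with Gaussians. A finite matrix produces a kernel of finite rank, which cannot be TP. We therefore first enlarge it to an infinite matrix whose new entries are very small. Two facts about matrices are needed. The first goes back to \cite{GK,W52}, and we recall its short proof.

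\begin{lemma}\label{Lfinite}
Let $q\leq m$. Every $m\times m$ SR$_q(\epsilon)$ matrix is a limit of SSR$_q(\epsilon)$ matrices.
\end{lemma}
\begin{proof}
Let $A$ have rank $r$. The matrix $G=(e^{-t(i-j)^2})_{i,j=1}^m$ is TP and tends to the identity as $t\to\infty$. By the Cauchy--Binet formula, $GAG$ is SSR$_{\min\{r,q\}}(\epsilon)$ and has rank $r$. If $r<q$, add to its $(1,1)$ entry a small number $\delta$ of sign $\epsilon_r\epsilon_{r+1}$, where $\epsilon_0:=1$. Minors of size at most $r$ keep their signs. Each minor of size $r+1$ is either zero or $\delta$ times a minor of size $r$ of $GAG$. The new matrix is therefore SR$_q(\epsilon)$ of rank $r+1$, and we repeat.
\end{proof}

\begin{theorem}[Choudhury--Yadav {\cite[Theorem~A]{CY}}]\label{Tborder}
Let $A$ be a finite matrix that is strictly sign regular of all orders. A new row or column can be attached along any side of $A$ so that this property persists. If this creates minors of a new size, then their common sign can be prescribed.
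\end{theorem}

\begin{lemma}\label{Linfinite}
Let $A$ be a finite SR$_p(\epsilon)$ matrix, extended by zeros to $\mathbb{N}\times\mathbb{N}$, and let $\delta>0$. There is an SR$_p(\epsilon)$ matrix $B$ on $\mathbb{N}\times\mathbb{N}$ which has a non-zero minor of every finite size $k\leq p$, and which satisfies $\sum_{i,j}|B_{ij}-A_{ij}|<\delta$. If $A$ is symmetric and TN$_p$, then $B$ can be chosen symmetric.
\end{lemma}
\begin{proof}
If $A$ is TN$_p$ and all $\epsilon_k=1$, take $B=A\oplus\operatorname{diag}(\delta/4,\delta/8,\ldots)$. Otherwise, regard $A$ as an $m\times m$ matrix, with $m\geq p$ if $p$ is finite. By Lemma~\ref{Lfinite}, change it by less than $\delta/2$ in total so that it becomes SSR$_{\min\{m,p\}}(\epsilon)$. For finite $p$ we are done. For $p=\infty$, use Theorem~\ref{Tborder} to attach alternately a last row and a last column, giving the minors of each new size $k$ the sign $\epsilon_k$. When the $j$th new line is attached, multiply it by a positive number so that the moduli of its entries add up to less than $2^{-j-1}\delta$.
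\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $n$. Choose points $s_1<\cdots<s_m$ of $X$ such that every point of $X\cap[-n,n]$ is within $1/n$ of one of them, and points $t_1<\cdots<t_{m'}$ of $Y$ in the same way. Include the coordinates of the first $n$ points of $Z$. Let $A=(K(s_i,t_j))$, and continue both lists to bounded, strictly increasing sequences of real numbers. For $\lambda>0$ and all $i,j\geq1$, put
\[
a_i(x):=\frac{e^{-\lambda(x-s_i)^2}}{\sum_{k\leq m}e^{-\lambda(x-s_k)^2}},\qquad
b_j(y):=\frac{e^{-\lambda(y-t_j)^2}}{\sum_{k\leq m'}e^{-\lambda(y-t_k)^2}}.
\]
These are TP kernels in $(x,i)$ and $(y,j)$, since up to positive factors on the lines they equal $e^{2\lambda xs_i}$ and $e^{2\lambda yt_j}$. The kernel
\[
F_n(x,y):=\sum_{i\leq m,\ j\leq m'}A_{ij}\,a_i(x)\,b_j(y)
\]
is at each point a weighted average of the entries of $A$.

For $x\in X\cap[-n,n]$, the points $s_i$ with $i\leq m$ and $|s_i-x|>2/n$ have total weight at most $me^{-3\lambda/n^2}$. If $x$ is one of $s_1,\ldots,s_m$, then the total weight of the others also tends to zero as $\lambda\to\infty$. Choose $\lambda$ so that all these weights, and their analogues in $y$, are below $1/(n(1+\max|A_{ij}|))$. Then $F_n\to K$ on $Z$. Moreover, for $(x,y)\in(X\times Y)\cap[-n,n]^2$ and any $\kappa\in\R$,
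\[
|F_n(x,y)-\kappa|\leq\sup\{|K(s,t)-\kappa|:|s-x|\leq2/n,\ |t-y|\leq2/n\}+2(1+|\kappa|)/n.
\]
Hence $F_n(x_n,y_n)\to K(x,y)$ whenever $(x_n,y_n)\in X\times Y$ tends to a point of continuity $(x,y)$. This gives uniform convergence on compact sets of such points.

Now take $B$ from Lemma~\ref{Linfinite}, and define
\[
L_n(x,y):=\sum_{i,j\geq1}B_{ij}\,a_i(x)\,b_j(y).
\]
As $B$ is summable and the sequences $(s_i),(t_j)$ are bounded, $L_n$ is an entire function divided by a positive real analytic function. For $\delta$ small enough, $|L_n-F_n|<1/n$ on $[-n,n]^2$. By the Cauchy--Binet formula, applied to the partial sums, a minor of $L_n$ of size $k\leq p$ is a sum of all the minors of $B$ of size $k$ with positive coefficients. So it has the strict sign $\epsilon_k$. In the symmetric TN$_p$ case, take $s_i=t_i$ and $B$ symmetric.
\end{proof}

\section{An obstruction to pointwise approximation}\label{S3}

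This section shows that condition (iii) of Theorem~\ref{B} is necessary, and that it can fail. We first fix some terminology.

\begin{defn}
Let $E\subseteq\R$.
\begin{itemize}
\item[(i)] An \textit{interval of $E$} is the intersection of $E$ with an interval of $\R$, possibly a single point.
\item[(ii)] A set $D\subseteq E$ is \textit{order-dense} if it meets $[a,b]$ for all $a<b$ in $E$.
\item[(iii)] A function on $E$ is \textit{tame} if it is of Baire class one after deleting countably many points.
\item[(iv)] The \textit{support} of a line of a kernel is the set on which that line is non-zero.
\end{itemize}
\end{defn}

All but countably many points of $E$ are accumulation points of $E$ from both sides. These exceptional points, together with a countable dense subset of $E$, form a countable order-dense set. Sums and products of tame functions are tame, and so are ratios with nowhere vanishing denominator. A pointwise limit of a sequence of functions, each having countably many discontinuities, is tame.

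\begin{lemma}\label{Lcont}
If $L$ is a TN$_2$ kernel with no zeros, then each quotient $L_{x_0,y_0}$ is continuous outside countably many lines.
\end{lemma}
\begin{proof}
Put $F:=\log(L(x_0,y_0)L_{x_0,y_0})$. For $x<x'$, the function $y\mapsto F(x',y)-F(x,y)$ is non-decreasing and vanishes at $y_0$. Thus, for $a\leq y_0\leq b$ in $Y$, the function $h_{a,b}:=F(\cdot,b)-F(\cdot,a)$ is non-decreasing, and
\[
|F(x',y)-F(x,y)|\leq|h_{a,b}(x')-h_{a,b}(x)|\qquad(x,x'\in X,\ y\in Y\cap[a,b]).
\]
Let $a,b$ range over a countable order-dense set $D\subseteq Y$ that contains $y_0$ and the extreme points of $Y$, if there are any. Delete the columns in $D$, and the rows at which some $h_{a,b}$ is discontinuous. At a remaining point $(x,y)$, the functions $F(\cdot,y')$ with $y'$ near $y$ are equicontinuous at $x$. Now delete countably many more lines, with the two variables interchanged. At a remaining point $F(x,\cdot)$ is also continuous at $y$, so $F$ is jointly continuous there.
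\end{proof}

\begin{theorem}\label{Tnec}
If $K$ is the pointwise limit of a sequence of TP$_2$ kernels, then all its quotients are tame. There is a Borel TN kernel $\R\times\R\to\{0,1\}$ with a quotient that is not tame.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{Lcont}, since the quotients of the approximants converge to the quotient of $K$ on its domain.

For the second, let $H$ be the union of the rational translates of the Cantor set. It is an $F_\sigma$ set of measure zero, so both $H$ and its complement meet each open interval in an uncountable set. The indicator function $\mathbf{1}_H$ is not tame on any open interval $I$. Indeed, if $C$ is countable, then $I\smallsetminus C$ is completely metrizable. By Baire's theorem \cite[Theorem~24.14]{Ke}, a function of Baire class one on it has a point of continuity, and $\mathbf{1}_H$ has none. Now define
\[
K(x,y):=\begin{cases}1,&\text{if }x<y,\\ \mathbf{1}_H(x),&\text{if }x=y,\\ 0,&\text{if }x>y.\end{cases}
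\]
The rows of a square submatrix are indicators of a decreasing chain of final segments. So the submatrix has a zero row, or has two equal rows, or is triangular with unit diagonal. Hence $K$ is TN. On $(0,1)^2$ we have $K_{-1,2}=K$, whose restriction to the diagonal is $\mathbf{1}_H$. Thus this quotient is not tame.
\end{proof}

\section{Pointwise approximation by inserting rows}\label{S4}

We now prove that condition (iii) is sufficient. The argument rests on three points:
\begin{itemize}
\item[(i)] It is enough to approximate a rescaling of $K$ by TN$_p$ kernels that are constant on finitely many rectangles.
\item[(ii)] After rescaling, all but countably many rows are weighted means of the limits of the neighboring rows. The weights matter in at most two columns.
\item[(iii)] Tameness lets us approximate these weights by step functions.
\end{itemize}
Call $E$ a \textit{step kernel} if its row and column sets split into finitely many intervals such that $E$ is constant on their products. A \textit{step function} on $\R$ is one that is constant on each member of a finite partition into intervals.

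\begin{lemma}\label{Lstep}
Let $X'$ and $Y'$ index the non-zero rows and columns of a kernel $K$ on $X\times Y$, and let $f,g$ be positive functions on $X',Y'$. Suppose that TN$_p$ step kernels $E_n$ on $X'\times Y'$ converge to $K(x,y)/(f(x)g(y))$ outside a set $\Gamma\subseteq X'\times Y'$. Then a sequence of TP$_p$ kernels on $X\times Y$ converges to $K$ outside $\Gamma$. If $X=Y$, $f=g$ and the $E_n$ are symmetric, then these kernels can be chosen symmetric.
\end{lemma}
\begin{proof}
Write $E_n(x,y)=A_{\sigma(x),\tau(y)}$, where $A$ is a finite TN$_p$ matrix and $\sigma,\tau$ are non-decreasing maps to its index sets. Extend $\sigma,\tau$ to non-decreasing maps on $X,Y$. (If $K=0$, take $A=0$.) Theorem~\ref{A} provides a continuous TP$_p$ kernel $L$ on $\R^2$ with $|L(i,j)-A_{ij}|<1/n$ for all $i,j$. For small $\eta>0$, the kernel
\[
E_n'(x,y):=L\big(\sigma(x)+\eta\arctan x,\ \tau(y)+\eta\arctan y\big)
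\]
is bounded and is uniformly within $1/n$ of $E_n$ on $X'\times Y'$. It is TP$_p$, since both arguments are strictly increasing. Extend $f,g$ to functions $f_n,g_n$ on $X,Y$ by the constant $1/(n(1+\sup E_n'))$. Then the TP$_p$ kernels $f_n(x)g_n(y)E_n'(x,y)$ tend to zero on the zero lines of $K$, and to $K$ on $(X'\times Y')\smallsetminus\Gamma$. Each step can be done symmetrically.
\end{proof}

The next lemma is an elementary and well-known property of order two. It holds for any totally ordered index sets.

\begin{lemma}\label{Lsupp}
Let $K$ be TN$_2$ with no zero line. If $x<x'$, $y<y'$ and $K(x,y')K(x',y)>0$, then $K(x,y)K(x',y')>0$. The support of each line is an interval.
\end{lemma}
\begin{proof}
The first assertion is immediate. Suppose $y<y'<y''$ and $K(x,y)K(x,y'')>0$. Choose $z$ with $K(z,y')>0$. If $z<x$, apply the first assertion to the columns $y,y'$; if $z>x$, apply it to $y',y''$. In all cases $K(x,y')>0$. Columns are treated similarly.
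\end{proof}

\begin{lemma}\label{Ltame}
If $E\subseteq\R$ and $\varphi:E\to[0,1]$ is tame, then a sequence of step functions $\R\to[0,1]$ converges to $\varphi$ at all but countably many points of $E$.
\end{lemma}
\begin{proof}
We follow a classical argument of Hausdorff \cite{H}. Delete countably many points so that $\varphi=\lim\varphi_j$, with $\varphi_j:E\to[0,1]$ continuous; we may assume $E\neq\emptyset$. The functions $g_n:=\inf_{j\geq n}\varphi_j$ are upper semicontinuous and increase to $\varphi$. The functions $h_n:=\sup_{j\geq n}\varphi_j$ are lower semicontinuous and decrease to $\varphi$. Define Lipschitz functions on $\R$ by
\[
g_{n,k}(x):=\sup_{z\in E}\big(g_n(z)-k|x-z|\big),\qquad h_{n,k}(x):=\inf_{z\in E}\big(h_n(z)+k|x-z|\big).
\]
On $E$ we have $g_{n,k}\downarrow g_n$ and $h_{n,k}\uparrow h_n$ as $k\to\infty$. Put
\[
\psi_k:=\max_{n\leq k}\ \min\{g_{n,k},h_{1,k},\ldots,h_{n,k}\}.
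\]
For each $m$, the term $n=m$ gives $\liminf_k\psi_k\geq g_m$ on $E$. The terms with $n\geq m$ are at most $h_m$, and those with $n<m$ have upper limit at most $g_n\leq h_m$. So $\limsup_k\psi_k\leq h_m$, and $\psi_k\to\varphi$ on $E$. Truncate $\psi_k$ to $[0,1]$, and approximate it within $1/k$ on $[-k,k]$ by a step function.
\end{proof}

For $\mu,\nu\in[0,1]$ and $s,t\geq0$, define the mean
\[
M_{\mu,\nu}(s,t):=\begin{cases}s+\mu(t-s),&\text{if }t\geq s,\\ s+\nu(t-s),&\text{if }t\leq s.\end{cases}
\]
It lies between $s$ and $t$, is non-decreasing in each of them, and is positively homogeneous.

\begin{lemma}\label{Linsert}
Let $\rho,\rho'$ be consecutive rows of a TN$_p$ kernel with finitely many rows. Insert between them the row $y\mapsto M_{\mu,\nu}(\rho(y),\rho'(y))$. If $\mu=\nu$ or $p=2$, then the result is TN$_p$.
\end{lemma}
\begin{proof}
If $\mu=\nu$, the new row is a convex combination of its neighbors, and the claim follows from multilinearity. Let $p=2$, fix two columns $y,y'$, and let $\alpha,\beta\geq0$. By homogeneity and monotonicity, if the inequality $\alpha r(y)\leq\beta r(y')$ holds for both $r=\rho$ and $r=\rho'$, then it holds for the new row. The non-negativity of a $2\times2$ minor formed by the new row and a fixed old row is an inequality of this form, and both $\rho$ and $\rho'$ satisfy it.
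\end{proof}

We come to the main step.

\begin{theorem}\label{Tblock}
Let $2\leq p\leq\infty$ and let $K$ be TN$_p$ on $X\times Y$. Suppose there are sequences $(x_l)$ in $X$ and $(y_k)$ in $Y$ such that each row is non-zero at some $y_k$, and each column at some $x_l$. Then there are positive functions $f,g$ and TN$_p$ step kernels converging to $K(x,y)/(f(x)g(y))$ outside the graphs of two non-decreasing functions on subsets of $X$. If all quotients of $K$ are tame, then the convergence can be made to hold everywhere.
\end{theorem}
\begin{proof}
\textbf{Step 1. Rescaling.} Let $k(x)$ be the least $k$ with $K(x,y_k)>0$, and $l(y)$ the least $l$ with $K(x_l,y)>0$. Put
\[
f(x):=K(x,y_{k(x)}),\qquad g(y):=K(x_{l(y)},y),\qquad R(x,y):=\frac{K(x,y)}{f(x)g(y)}.
\]
By Lemma~\ref{Lsupp}, the level sets $X_k$ of $k(\cdot)$ and $Y_l$ of $l(\cdot)$ are finite unions of intervals of $X$ and $Y$. Both functions are locally constant away from the countably many endpoints of the supports involved. The column $R(\cdot,y_k)$ is a positive constant on $X_k$, and the row $R(x_l,\cdot)$ is a positive constant on $Y_l$.

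On $X_k\times Y_l$ we have $R=K_{x_l,y_k}$. After deleting countably many lines, these sets form a countable partition into relatively open sets. So $R$ is tame if all quotients of $K$ are.

\textbf{Step 2. Filling in the missing rows.} Let $W\subseteq\R$ be the union of all open intervals $(a,b)$ with $a,b\in X$ such that $k(\cdot)$ is constant on $X\cap[a,b]$. Then $X\smallsetminus W$ is countable. On each such set $X\cap[a,b]$, one column of $R$ is a positive constant, so by TN$_2$ every column is monotone. For $t\in W\smallsetminus X$ we may therefore define $R(t,y)$ to be the limit of $R(z,y)$ as $z$ increases through $X\cap(-\infty,t)$.

The extended kernel $R$ is TN$_p$ on $\widetilde X\times Y$, where $\widetilde X:=X\cup W$. To see this, replace each row $t$ of a minor by $\max\{z\in F:z\leq t\}$, where $F\subseteq X$ is a large finite set. The rows remain in weakly increasing order, and we pass to the limit as $F$ increases.

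Two overlapping intervals in the definition of $W$ have the same value of $k(\cdot)$, as one contains an endpoint of the other in its closure. Using TN$_2$ again, we obtain:
\begin{itemize}
\item[(a)] For each component of $W$ there is $y_*\in Y$ such that, on this component, $R(\cdot,y_*)$ is a positive constant, $R(\cdot,y)$ is non-decreasing for $y>y_*$, and $R(\cdot,y)$ is non-increasing for $y<y_*$.
\item[(b)] Each row $R(t,\cdot)$, $t\in\widetilde X$, is monotone on each $Y_l$. In particular, it has countably many discontinuities on $Y$.
\end{itemize}

\textbf{Step 3. The jumps.} For $x\in W$, let $R^-(x,y)$ and $R^+(x,y)$ be the left and right limits of $R(\cdot,y)$ at $x$. By (a) they are finite and $R(x,y)$ lies between them. Put
\[
\Delta(x):=\{y\in Y:R^-(x,y)\neq R^+(x,y)\}.
\]
Each $y$ belongs to $\Delta(x)$ for only countably many $x$. Fix a countable order-dense set $D\subseteq Y$, and let $G:=\{x\in X\cap W:\Delta(x)\cap D=\emptyset\}$. Then $X\smallsetminus G$ is countable.

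Let $x\in G$, and suppose $v\in\Delta(x)$ and $v>y_*$, where $y_*$ belongs to the component of $x$. We claim that
\begin{equation}\label{Ev}
v=\max\{y:R^+(x,y)>0\}.
\end{equation}
By (a), $R^+(x,v)>R^-(x,v)\geq0$. Given $y>v$, choose $d\in D$ with $v<d\leq y$. Then
\[
R^-(x,v)R^+(x,d)\geq R^-(x,d)R^+(x,v)\qquad\text{and}\qquad R^-(x,d)=R^+(x,d),
\]
which force $R^+(x,d)=0$. The kernel $R$ remains TN$_2$ when the row $R^+(x,\cdot)$ is inserted just after the row $x$, so the support of this row is an interval by Lemma~\ref{Lsupp}. Hence $R^+(x,y)=0$, which proves \eqref{Ev}. Similarly, an element $u<y_*$ of $\Delta(x)$ must be $\min\{y:R^-(x,y)>0\}$.

Thus $\Delta(x)$ contains at most one point $v(x)>y_*$ and at most one point $u(x)<y_*$. Let $J^+,J^-\subseteq G$ be the domains of $v,u$, respectively. The function $v$ is non-decreasing. Indeed, if $x<x'$ and $v(x')<v(x)$, then the $2\times2$ minor of $R^+$ on these rows and columns gives $R^+(x',v(x))>0$, contrary to \eqref{Ev}. The same argument applies to $u$.

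Define $\mu:J^+\to[0,1]$ by
\begin{equation}\label{Emu}
\mu(x):=\frac{R(x,v(x))-R^-(x,v(x))}{R^+(x,v(x))-R^-(x,v(x))},
\end{equation}
and $\nu:J^-\to[0,1]$ by the same formula with $u$ in place of $v$.

\textbf{Step 4. The weights.} Suppose that all quotients of $K$ are tame. We construct step functions $\mu_n,\nu_n:\R\to[0,1]$ and a countable set $C$ such that
\begin{equation}\label{Eweights}
\mu_n\to\mu\ \text{on }J^+\smallsetminus C,\qquad\nu_n\to\nu\ \text{on }J^-\smallsetminus C,\qquad\text{and}\quad\mu_n=\nu_n\ \text{if }p\geq3.
\end{equation}

The function $v$ is monotone and has countable fibers. Since $R$ is tame on $X\times Y$, it follows that $x\mapsto R(x,v(x))$ is tame on $J^+$. It also follows, by (b), that $x\mapsto R(t,v(x))$ has countably many discontinuities for each $t\in W$. Let $t_n^-(x)$ and $t_n^+(x)$ be the nearest multiples of $2^{-n}$ strictly below and above $x$. The functions $x\mapsto R(t_n^\pm(x),v(x))$, read as zero when $t_n^\pm(x)\notin W$, have countably many discontinuities and converge to $R^\pm(x,v(x))$. So $\mu$ is tame by \eqref{Emu}, and likewise $\nu$ is tame. Lemma~\ref{Ltame} now gives the first two requirements in \eqref{Eweights}.

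Let $p\geq3$. For an interval $I=(c,c')$ with $[c,c']\subseteq W$, let $P_I$ be the set of $x\in J^+\cap I$ for which
\[
|R^+(x,y)-R^-(x,y)|>\tfrac12|R(c',y)-R(c,y)|
\]
at $y=v(x)$. Let $N_I$ be the set of $x\in J^-\cap I$ for which this holds at $y=u(x)$. We claim that no point of $P_I$ lies strictly to the left of a point of $N_I$.

Suppose instead that $x<z<x'$ with $x\in P_I$ and $x'\in N_I$. Write $u=u(x')$ and $v=v(x)$, so that $u<y_*<v$. Define $\alpha,\beta>0$ and $s,t$ by
\begin{align*}
R(c,u)-R(c',u)&=\alpha,&R(c,u)-R(z,u)&=s\alpha,\\
R(c',v)-R(c,v)&=\beta,&R(z,v)-R(c,v)&=t\beta.
\end{align*}
The jump in column $u$ occurs after $z$ and the jump in column $v$ before $z$, so $s<\frac12<t$. Let $\gamma>0$ be the constant value of column $y_*$. Subtracting the first row from the others, the minor on the rows $c,z,c'$ and columns $u,y_*,v$ equals
\[
\det\begin{pmatrix}R(c,u)&\gamma&R(c,v)\\-s\alpha&0&t\beta\\-\alpha&0&\beta\end{pmatrix}=\alpha\beta\gamma(s-t)<0.
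\]
This contradicts TN$_3$ and proves the claim.

Hence there is $e_I\in[c,c']$ with $N_I\subseteq(c,e_I]$ and $P_I\subseteq[e_I,c')$. Let $\chi_n$ be the indicator of the union of the intervals $(e_I,c')$, over all dyadic intervals $I=(c,c')$ of length $2^{-n}$ whose closures lie in $W\cap[-n,n]$. Add to $C$ the dyadic rationals and the countably many points $e_I$ used here. If $x\in J^+\smallsetminus C$, then $x\in P_I$ for every sufficiently short dyadic interval $I\ni x$, so $\chi_n(x)=1$ for large $n$. Similarly, $\chi_n(x)=0$ for large $n$ if $x\in J^-\smallsetminus C$. Replacing both $\mu_n$ and $\nu_n$ by $\chi_n\mu_n+(1-\chi_n)\nu_n$ gives \eqref{Eweights}.

If the quotients are not assumed tame, simply put $\mu_n=\nu_n=0$ and $C=\emptyset$.

\textbf{Step 5. The step kernels.} Choose non-empty finite sets $S_1\subseteq S_2\subseteq\cdots\subseteq\widetilde X$ such that $S_n$ contains the break points of $\mu_n,\nu_n$ that lie in $W$. Arrange also that $S:=\bigcup_nS_n$ is dense in $W$ and contains $X\smallsetminus G$ and $X\cap C$.

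Define a kernel $F_n$ on $X\times Y$ as follows. If $x\in S_n$, put $F_n(x,y):=R(x,y)$. If $x$ lies strictly between consecutive points $c<c'$ of $S_n$, put
\[
F_n(x,y):=M_{\mu_n(e),\nu_n(e)}\big(R(c,y),R(c',y)\big),\qquad e:=(c+c')/2.
\]
Let all other rows be zero. By Lemma~\ref{Linsert}, $F_n$ is TN$_p$.

By (b), we can split $Y$ into finitely many intervals so that each is either disjoint from $Y_1\cup\cdots\cup Y_n$, or is such that $\arctan R(t,\cdot)$ varies on it by at most $1/n$ for every $t\in S_n$. Choose a point in each interval, and let $\tau_n(y)$ be the point chosen in the interval of $y$. Then $E_n(x,y):=F_n(x,\tau_n(y))$ is a TN$_p$ step kernel, and
\begin{equation}\label{Ecol}
|\arctan R(t,\tau_n(y))-\arctan R(t,y)|\leq1/n\qquad(t\in S_n,\ n\geq l(y)).
\end{equation}

Fix $(x,y)\in X\times Y$. If $x\in S$, then $E_n(x,y)\to R(x,y)$ by \eqref{Ecol}. Otherwise $x\in G\smallsetminus C$, and its neighbors $c_n<x<c_n'$ in $S_n$ tend to $x$. For large $n$ the interval $(c_n,c_n')$ lies in $W$, so the weights used on it are $\mu_n(x)$ and $\nu_n(x)$. By \eqref{Ecol},
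\[
R(c_n,\tau_n(y))\to R^-(x,y),\qquad R(c_n',\tau_n(y))\to R^+(x,y).
\]
If $y\notin\Delta(x)$, both limits equal $R(x,y)$, and so $E_n(x,y)\to R(x,y)$. This proves convergence outside the graphs of $u$ and $v$.

Finally, assume \eqref{Eweights}. If $y=v(x)$, then $R^+(x,y)>R^-(x,y)$, and so
\[
E_n(x,y)\to R^-(x,y)+\mu(x)\big(R^+(x,y)-R^-(x,y)\big)=R(x,y).
\]
If $y=u(x)$, then $R^+(x,y)<R^-(x,y)$, and the same holds with $\nu$ in place of $\mu$.
\end{proof}

The hypothesis of Theorem~\ref{Tblock} can fail, for example for the identity kernel on $\R\times\R$. We remove it by splitting the kernel into blocks.

\begin{proof}[Proof of Theorem~\ref{B}]
Clearly (i) implies (ii), and Theorem~\ref{Tnec} gives (ii)$\implies$(iii) and the counterexample. If $K$ is of Baire class one, then so are its quotients. If $K$ has no zeros, then (iii) holds by Lemma~\ref{Lcont}. It remains to construct the approximants. By Lemma~\ref{Lstep}, we may assume that $K$ has no zero line, and it suffices to approximate a rescaling of $K$ by TN$_p$ step kernels.

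Join a row $x$ to a column $y$ when $K(x,y)>0$, and call the components of this graph \textit{blocks}. By Lemma~\ref{Lsupp}, the rows of a block form an interval of $X$, its columns form an interval of $Y$, and the blocks occur in the same order in $X$ as in $Y$. Only countably many blocks have more than one row or column.

Each block satisfies the hypothesis of Theorem~\ref{Tblock}. Indeed, if it has at least two rows, then each row lies in a column support with at least two points. The convex hulls of these supports are non-degenerate real intervals, and any union of such intervals is the union of countably many of them. This gives the sequence $(y_k)$. The case of one row is trivial, and $(x_l)$ is found in the same way.

The ordered set of blocks embeds in $\R$. So there is a countable order-dense family of blocks $b_1,b_2,\ldots$ that includes every block with more than one row or column. Apply Theorem~\ref{Tblock} to each $b_j$, obtaining a rescaling and step kernels $E_n^{(j)}$. Every other block has a single entry, which we rescale to $1$.

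Deleting $b_1,\ldots,b_n$ (or all the $b_j$, if there are fewer than $n$) leaves at most $n+1$ runs of consecutive blocks. Define $E_n$ to be $E_n^{(j)}$ on $b_j$ for $j\leq n$, to be $1$ on the product of the rows and the columns of each run, and to be $0$ elsewhere. This step kernel is block diagonal with TN$_p$ blocks, so it is TN$_p$.

If $x$ and $y$ lie in different blocks, then some $b_j$ equals one of these blocks or separates them, so $E_n(x,y)=0$ for large $n$. On a block outside the family, $E_n=1$ for all $n$. On $b_j$ we have the convergence given by Theorem~\ref{Tblock}, which holds everywhere if (iii) does. In general, since the blocks are ordered alike in $X$ and $Y$, their exceptional graphs fit together into the graphs of two non-decreasing functions. This completes the proof.
\end{proof}

\section{Symmetric kernels}\label{S5}

For a symmetric kernel, the principal minors of size three control all entries in terms of those near the diagonal. As a result, no rows need to be inserted, and sampling alone suffices.

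\begin{proof}[Proof of Theorem~\ref{C}]
Let $K$ be symmetric and TN$_p$ with $p\geq3$. If $K(x,x)=0$, then the row $x$ is zero. By Lemma~\ref{Lstep}, we may assume there is no such row, and it suffices to approximate
\[
R(x,y):=K(x,y)/\sqrt{K(x,x)K(y,y)}
\]
by symmetric TN$_p$ step kernels. We have $0\leq R\leq1$ and $R(x,x)=1$. Moreover,
\begin{align}
R(x,z)&\leq R(x,y)R(y,z)&&(x\leq y\leq z),\label{Emult}\\
|R(x,y)-R(x',y)|&\leq\sqrt{2-2R(x,x')}&&(x,x',y\in X).\label{Egram}
\end{align}
The first inequality comes from a minor of size two. The second is the Cauchy--Schwarz inequality, since each $3\times3$ principal submatrix is positive semidefinite, and so is the Gram matrix of three unit vectors.

Let $D\subseteq X$ be countable and order-dense. By \eqref{Emult}, each $R(d,\cdot)$ is monotone on either side of $d$. Let $S$ be a countable set containing $D$, the discontinuities of $R(d,\cdot)$ for all $d\in D$, and all points of $X$ that are not accumulation points from both sides. Write $S$ as an increasing union of non-empty finite sets $S_n$. Let $s_n(x)$ be the largest point of $S_n$ not exceeding $x$, or $\min S_n$ if there is none. Then $s_n(x)\leq x$ for large $n$, and $s_n(x)\to x$. The kernels $R(s_n(x),s_n(y))$ are symmetric TN$_p$ step kernels, and for all $x\in X$ and $d\in D$,
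\begin{equation}\label{Ed}
R(d,s_n(x))\to R(d,x).
\end{equation}

Call $x$ \textit{linked} if $R(d,x)>0$ for some $d\in D$. We claim that $R(s_n(x),x)\to1$ for linked $x$. This is clear if $x\in S$. Otherwise, for large $n$, \eqref{Emult} gives
\begin{align*}
R(d,x)&\leq R(d,s_n(x))\,R(s_n(x),x)&&\text{if }d<x,\\
R(s_n(x),d)&\leq R(s_n(x),x)\,R(x,d)&&\text{if }d>x,
\end{align*}
and the claim follows from \eqref{Ed}. By \eqref{Egram}, we get $R(s_n(x),s_n(y))\to R(x,y)$ whenever both $x$ and $y$ are linked. The convergence is trivial when $x=y$.

Suppose that $x<y$ and that one of them is not linked. Choose $d\in D\cap[x,y]$. Then $s_n(x)\leq d\leq s_n(y)$ for large $n$, and by \eqref{Emult} and \eqref{Ed},
\[
0\leq R(s_n(x),s_n(y))\leq R(s_n(x),d)\,R(d,s_n(y))\to R(x,d)R(d,y)=0.
\]
Also $R(x,y)\leq R(x,d)R(d,y)=0$. So the step kernels converge everywhere, which proves the first assertion.

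For $p=2$, take the set $H$ from the proof of Theorem~\ref{Tnec}, and define a symmetric kernel on $\R\times\R$ by
\[
K(x,y):=\begin{cases}1,&\text{if }|x-y|<1,\\ \mathbf{1}_H(\min\{x,y\}),&\text{if }|x-y|=1,\\ 0,&\text{if }|x-y|>1.\end{cases}
\]
If $x<x'$, $y<y'$ and $K(x,y')=K(x',y)=1$, then $|x-y|<1$ and $|x'-y'|<1$. Hence $K$ is TN$_2$. On $(-1,1)\times(0,2)$ we have $K_{1,0}=K$, and $K(x,x+1)=\mathbf{1}_H(x)$. So this quotient is not tame. By Theorem~\ref{Tnec}, $K$ is not the pointwise limit of any sequence of TP$_2$ kernels.
\end{proof}

\end{document}
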